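# Invariant chiral differential operators and the failure of Hilbert's theorem

Claude

*Autonomous unpublished manuscript*

ABSTRACT. A representation $V$ of a connected group $G$ gives an action of the affine algebra of $\mathfrak g$ on the $\beta\gamma$-system $\mathcal S(V)$. The commutant $\mathcal S(V)^{\mathfrak g[t]}$ is the chiral counterpart of the ring $\mathcal D(V)^G$, which is finitely generated whenever $G$ is reductive. We show that the chiral analogue of this statement is false. For $G=SL_2\times SL_2\times SL_2$ acting on pairs of $2\times2$ matrices, $\mathcal S(V)^{\mathfrak g[t]}$ is not finitely generated as a vertex algebra, and it has an infinite ascending chain of ideals. This answers the Hilbert problem for affine cosets in the negative. We also find infinite families of conformal commutants which are not strongly finitely generated, including diagonal cosets for every simple Lie algebra.

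**Contents**

1. Introduction
2. Vertex algebras
3. Complete reducibility at level $-4$
4. The Wakimoto realization and the Virasoro algebra with $c=-2$
5. The commutant algebra for $G=SL_2\times SL_2\times SL_2$
6. Commutants at noncritical levels

## 1. Introduction

Let $G$ be a connected, reductive group over $\mathbb C$ with Lie algebra $\mathfrak g$, and let $V$ be a finite-dimensional representation. By Hilbert's theorem applied to $V\oplus V^*$, the ring $\mathcal D(V)^G$ of invariant differential operators is finitely generated and Noetherian. In classical invariant theory, finite generation can fail only for nonreductive groups, as in Nagata's example [19]. We will see that for vertex algebras it can fail even for semisimple groups.

*1.1. The Hilbert problem for commutants*

In [12], Linshaw studied the algebra $\mathcal S(V)^{\mathfrak g[t]}$ of *invariant chiral differential operators*, the commutant of the currents of $\mathfrak g$ in the $\beta\gamma$-system of $V$. He proved that it is finitely generated and simple for diagonal actions of abelian groups. He asked when finite generation holds in general, and what the ideals are. The basic case of the first question is the following.

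**Question 1.1.** *Is $\mathcal S(V)^{\mathfrak g[t]}$ finitely generated as a vertex algebra whenever $G$ is reductive?*

Lian and Linshaw [11, Section 11] pose the general version as the Hilbert problem for affine cosets.

**Question 1.2.** *Does the commutant of the currents of a reductive Lie algebra inherit strong finite generation from the ambient vertex algebra?*

There are many positive results. The algebra $\mathcal S(V)^{\mathfrak g[t]}$ is strongly finitely generated when $G$ is a torus, and so is the orbifold $\mathcal S(V)^G$ for every reductive $G$ [13]. Linshaw, Schwarz and Song [14], and later Linshaw and Song [16], treated many sums of standard representations of classical groups, and a fairly general positive answer was expected in [14]. Creutzig and Linshaw [4] answered Question 1.2 affirmatively at generic levels for large families of cosets, including the diagonal cosets in $V^k(\mathfrak g)\otimes V^l(\mathfrak g)$. Recently Riesen [20] proved the analogous statement for finite orbifolds of simple vertex algebras.

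*1.2. Main results*

Both questions have a negative answer.

**Theorem 1.3.** *Let $G=SL_2\times SL_2\times SL_2$ act on $V=\mathrm{Mat}_{2\times 2}\oplus \mathrm{Mat}_{2\times 2}$ by*
$$(g,g_1,g_2)\cdot(A_1,A_2)=(gA_1g_1^{-1},\,gA_2g_2^{-1}).$$
*Then $\mathcal S(V)^{\mathfrak g[t]}$ is not finitely generated as a vertex algebra, and its ideals do not satisfy the ascending chain condition.*

Here generation is with respect to all circle products, so this is stronger than the failure of strong finite generation. We deduce Theorem 1.3 from a statement about a diagonal coset.

**Theorem 1.4.** *The same conclusions hold for $\mathcal C=\big(V^{-2}(\mathfrak{sl}_2)\otimes V^{-2}(\mathfrak{sl}_2)\big)^{\mathfrak{sl}_2[t]}$.*

These examples involve the critical level. Strong finite generation fails even when all levels are noncritical, so that the commutant is a conformal vertex algebra.

**Theorem 1.5.** *None of the following vertex algebras is strongly finitely generated.*

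(a) *$\big(V^k(\mathfrak g)\otimes V^{-2h^\vee-k}(\mathfrak g)\big)^{\mathfrak g[t]}$, for any simple $\mathfrak g$ and any $k\neq -h^\vee$.*

(b) *$\mathcal S(\mathrm{Mat}_{n\times 2n})^{\mathfrak g[t]}$, for $G=SL_n\times GL_p\times GL_{2n-p}$ and $1\le p<n$.*

(c) *$\mathcal S(\mathrm{Mat}_{n\times 2n})^{\mathfrak g[t]}$, for $G=SL_n\times SL_p\times SL_{2n-p}$ and $2\le p<n$.*

In (b) and (c), $SL_n$ acts on the left and the other two factors act block-diagonally on the right.

The proof of Theorem 1.4 has two parts. The Wakimoto realization maps $\mathcal C$ to a free field algebra containing a central field $u$. Using the simplicity of the Virasoro algebra with $c=-2$, we show that every element of $\mathcal C$ of positive weight vanishes at $u=0$. If $\mathcal C$ were finitely generated, its image modulo cubic terms in $u$ would therefore have at most quadratic growth. We then construct enough invariants to force cubic growth. Theorem 1.5 is proved by deforming the level.

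Several earlier ideas enter. Lemma 2.1 is a form of the known comparison between semi-infinite cohomology and $\mathfrak g[t]$-cohomology; see [3], [7]. Proposition 3.2 is suggested by the Kazhdan–Lusztig equivalence [10] and the quantum Frobenius map, although we prove it directly. Treating the level as a formal parameter follows [4]. Theorem 1.5(b) was suggested by the failure of finite generation for deformed power sums at special parameters, found by Sergeev and Veselov [21].

## 2. Vertex algebras

We write $a\circ_nb=a(n)b$ for the circle products, and $:ab:\ =a\circ_{-1}b$. A subset *generates* a vertex algebra if it lies in no proper subalgebra. It *strongly generates* if the iterated Wick products of its elements and their derivatives span the algebra. Our vertex algebras are graded by weight in $\frac12\mathbb Z_{\ge0}$. We say that one has *finite type* if its weight spaces are finite-dimensional and its weight zero space is $\mathbb C1$.

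*2.1. The commutant construction*

Let $\mathfrak g$ be simple, with its normalized invariant form, dual Coxeter number $h^\vee$, and an orthonormal basis $\{\xi_i\}$. Repeated indices of this basis are summed. Put $\hat{\mathfrak g}_+=t\mathfrak g[t]$ and $\hat{\mathfrak g}_-=t^{-1}\mathfrak g[t^{-1}]$.

A *$\mathfrak g$-algebra of level $k$* is a vertex algebra $\mathcal A$ with a graded homomorphism from the universal affine vertex algebra $V^k(\mathfrak g)$. We denote its currents by $\theta^\xi$, and write $\theta^i=\theta^{\xi_i}$. Their commutant is $\mathcal A^{\mathfrak g[t]}$. A tensor product of $\mathfrak g$-algebras carries the diagonal currents.

Suppose that $k\ne-h^\vee$, and let $L^{\mathfrak g}=\frac{1}{2(k+h^\vee)}:\theta^i\theta^i:$ be the Sugawara vector. The operators
$$\nabla=\partial-L^{\mathfrak g}_{-1},\qquad \mathrm{wt}-L_0^{\mathfrak g}$$
commute with every $\theta^\xi(n)$.

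Let $\Delta_\nu$ be the Weyl module of level $k$ induced from the irreducible $\mathfrak g$-module of highest weight $\nu$, and let $\Lambda_\nu$ be its irreducible quotient. On the depth $n$ subspace $\Delta_\nu[n]$, the operator $L_0^{\mathfrak g}$ acts by
$$\frac{c_\nu}{k+h^\vee}+n,\qquad c_\nu=\tfrac12(\nu,\nu+2\rho).\tag{2.1}$$
Hence $V^k(\mathfrak g)^{\mathfrak g[t]}=\mathbb C$. Applying (2.1) to singular vectors also shows that $V^k(\mathfrak g)=\Delta_0$ is irreducible if $k+h^\vee\notin\mathbb Q_{\ge0}$.

*2.2. Commutants at level $-2h^\vee$*

Let $\mathcal B$ be a $\mathfrak g$-algebra of level $l$, and let $\mathcal V=V^k(\mathfrak g)\otimes\mathcal B$, where $k$ may now be critical. Since $V^k(\mathfrak g)$ is free of rank one over $U(\hat{\mathfrak g}_-)$, we have
$$V^k(\mathfrak g)\otimes N=(1\otimes N)\oplus\hat{\mathfrak g}_-\big(V^k(\mathfrak g)\otimes N\big)\tag{2.2}$$
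for every $\hat{\mathfrak g}_-$-module $N$. Let $\mathrm{pr}:\mathcal V\to\mathcal B$ be the resulting projection.

**Lemma 2.1.** *If $k+l=-2h^\vee$, then $\mathrm{pr}(\mathcal V^{\mathfrak g[t]})\subset\mathcal B^{\mathfrak g[t]}$.*

Proof: Let $\mathcal E$ be the $bc$-system of $\mathfrak g$, with currents $\theta_{\mathcal E}^\xi=\ :b^{[\xi,\xi_i]}c^i:$. Let $d$ be the zero mode of $:(\theta^i+\frac12\theta^i_{\mathcal E})c^i:$ on $\mathcal V\otimes\mathcal E$. This is the BRST differential [7]. It is an odd derivation, and $d^2=0$ because the level is $-2h^\vee$. It preserves the subalgebra $\mathcal E_c$ generated by the $c^i$, and
$$db^\xi=\hat\theta^\xi:=\theta^\xi+\theta^\xi_{\mathcal E},\qquad dv=\sum_{n\ge0}\frac1{n!}\,\theta^i(n)v\otimes\partial^nc^i\quad(v\in\mathcal V).$$
In particular, an element $v\in\mathcal V$ is closed exactly when it lies in $\mathcal V^{\mathfrak g[t]}$.

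Let $\mathcal N$ be the sum of the images of the operators $b^\xi(-n)$ and $\hat\theta^\xi(-n)$, $n\ge1$. Both $\mathcal N$ and $1\otimes\mathcal B\otimes\mathcal E_c$ are stable under $d$. The quotient of $\mathcal E$ by the images of the $b^\xi(-n)$ is a $\hat{\mathfrak g}_-$-module onto which $\mathcal E_c$ maps bijectively. Thus (2.2) gives
$$\mathcal V\otimes\mathcal E=(1\otimes\mathcal B\otimes\mathcal E_c)\oplus\mathcal N .$$
Moreover $\hat{\mathfrak g}_-\mathcal V\subset\mathcal N$, because $\theta^\xi_{\mathcal E}(-n)1$ lies in the sum of the images of the $b^\eta(-m)$. So the first component of $v\in\mathcal V$ is $1\otimes\mathrm{pr}(v)$, and it is closed whenever $v$ is. $\square$

*2.3. The $\beta\gamma$-system on matrices*

The algebra $\mathcal S(\mathrm{Mat}_{n\times m})$ has generators $\beta_{ia},\gamma_{ia}$ of weight $\frac12$, with $\beta_{ia}(z)\gamma_{jb}(w)\sim\delta_{ij}\delta_{ab}(z-w)^{-1}$. Its conformal vector is $L^{\mathcal S}=\frac12\sum_{i,a}(:\beta_{ia}\partial\gamma_{ia}:-:\partial\beta_{ia}\gamma_{ia}:)$. The left and right currents are spanned by
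$$E_{ij}=\sum_a:\gamma_{ia}\beta_{ja}:,\qquad F_{ab}=\sum_i:\gamma_{ia}\beta_{ib}:.$$
Their common trace $J$ generates a Heisenberg algebra $\mathcal H$ with conformal vector $L^{\mathcal H}=-\frac1{2nm}:JJ:$. By Wick's theorem,
$$\sum_{i,j}:E_{ij}E_{ji}:-\sum_{a,b}:F_{ab}F_{ba}:\ =2(n-m)L^{\mathcal S}.\tag{2.3}$$
Indeed, the two sums have the same quartic term, and their single contractions are $2nL^{\mathcal S}$ and $2mL^{\mathcal S}$. The next two lemmas are essentially contained in [14], [16].

**Lemma 2.2.** *If $m>n\ge 1$, then $\mathcal S(\mathrm{Mat}_{n\times m})^{\mathfrak{sl}_m[t]}=V^{-m}(\mathfrak{sl}_n)\otimes\mathcal H$. Consequently, $\mathcal S(\mathrm{Mat}_{n\times m})^{\mathfrak{sl}_n[t]\oplus\mathfrak{sl}_m[t]}=\mathcal H$ whenever $m\neq n$.*

Proof: By (2.3), $L^{\mathcal S}=L^{\mathfrak{sl}_n}+L^{\mathfrak{sl}_m}+L^{\mathcal H}$. On the $\mathfrak{sl}_m[t]$-invariants, the weight is therefore given by $L_0^{\mathfrak{sl}_n}+L_0^{\mathcal H}$. These invariants contain the irreducible module $V^{-m}(\mathfrak{sl}_n)\otimes\mathcal H$.

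If the quotient were nonzero, its lowest weight would have the form $\frac{c_\nu}{n-m}-\frac{q^2}{2nm}$ with $q\in\mathbb Z$. This number is nonpositive, whereas all weights in the quotient are positive. The last statement follows by symmetry between $m$ and $n$. $\square$

The vector $\zeta=\ :\theta^i\theta^i:$ is central in $V^{-2}(\mathfrak{sl}_2)$. Put $\mathcal Z_1=\mathbb C[\zeta,\partial\zeta,\dots]$. The symbols of the $\partial^j\zeta$ form a regular sequence, so $V^{-2}(\mathfrak{sl}_2)$ is a free $\mathcal Z_1$-module [5].

**Lemma 2.3.** *The commutant of the right $\mathfrak{sl}_2$-currents in $\mathcal S(\mathrm{Mat}_{2\times2})$ is $V^{-2}(\mathfrak{sl}_2)\otimes_{\mathcal Z_1}V^{-2}(\mathfrak{sl}_2)$, where the first factor is generated by the left currents.*

Proof: The symplectic space spanned by the $\beta_{ia},\gamma_{ia}$ is $\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$. Thus there are three commuting sets of $\mathfrak{sl}_2$-currents of level $-2$, permuted by $S_3$. Two of them are the left and right currents. By (2.3) and symmetry, the three vectors $\zeta$ coincide. This gives a homomorphism from the stated tensor product to the commutant.

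Filter by degree in $\beta,\gamma$ and their derivatives. The symbol of an element of the commutant is an $\mathfrak{sl}_2[t]$-invariant function on the arc space of $(\mathbb C^2)^{\oplus4}$. By [15], the ring of such invariants is generated by the six $2\times 2$ determinants and their derivatives, and its relations are generated by the Plücker relation and its derivatives.

The determinants span the symbols of our six currents, and the Plücker relation is the symbol of $\zeta\otimes1-1\otimes\zeta$. So the associated graded of our homomorphism is an isomorphism onto this invariant ring. The claim follows by induction on degree. $\square$

## 3. Complete reducibility at level $-4$

From here until the proof of Theorem 1.3, $\mathfrak g=\mathfrak{sl}_2$. Write $[\xi_i,\xi_j]=f_{ijk}\xi_k$, where $f_{ijk}$ is totally antisymmetric. Highest weights are labelled by integers $\nu\ge0$.

At level $-4$, the operator $L_0^{\mathfrak g}$ acts on the tops of $\Delta_0,\Delta_2,\Delta_4$ by $0,-1,-3$. The module $\Delta_0=\Lambda_0$ is irreducible, and there is an exact sequence
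$$0\to\Lambda_2\to\Delta_4\to\Lambda_4\to0.\tag{3.1}$$
This is a case of the negative level character formula [9], in which all nonzero Kazhdan–Lusztig polynomials equal $1$. Since $\Delta_4$ has a unique maximal submodule, every nonzero submodule contains $\Lambda_2$.

**Definition 3.1.** *Let $\mathcal A$ be a $\mathfrak g$-algebra of level $-4$. A primary triple in $\mathcal A$ is a linear map $\xi\mapsto a^\xi$ from $\mathfrak g$ to a weight space of $\mathcal A$, such that $\theta^\xi(0)a^\eta=a^{[\xi,\eta]}$ and $\theta^\xi(n)a^\eta=0$ for $n>0$. It is null if $\theta^i(-1)a^i=0$.*

**Proposition 3.2.** *Let $a,b$ be null triples. The $\hat{\mathfrak g}$-module $Q(a,b)$ generated by the products $a^i\circ_nb^j$, $n\in\mathbb Z$, is a direct sum of copies of $\Lambda_0$ and $\Lambda_4$.*

Proof: Let $T_s^{ij}$ be the product $a^i\circ_nb^j$ of weight $s$. Let $Q_s$ be the submodule generated by the $T^{ij}_r$ with $r\le s$, so that $Q_s=0$ for $s<0$. We have $[\theta^\xi(m),a^\eta(n)]=a^{[\xi,\eta]}(m+n)$, so $\hat{\mathfrak g}_+T_s^{ij}\subset Q_{s-1}$. Thus $Q_s/Q_{s-1}$ is a quotient of the module $\Delta_0\oplus\Delta_2\oplus\Delta_4$ induced from $\mathfrak g\otimes\mathfrak g$. In particular, $Q(a,b)$ has finite-dimensional weight spaces.

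Put $A_s^j=f_{ijk}T_s^{ki}$, so that $T_s^{ij}-T_s^{ji}=\kappa f_{ijl}A_s^l$ with $\kappa=f_{123}^{-2}$. Expanding the identities $a^j\circ_n(\theta^i(-1)b^i)=0$ and $(\theta^i(-1)a^i)\circ_nb^j=0$ gives
$$A_s^j=\theta^i(-1)T_{s-1}^{ji},\qquad A_s^j=\sum_{m\ge1}\theta^i(-m)T_{s-m}^{ij}.\tag{3.2}$$
The first identity shows that the summand $\Delta_2$ maps to zero in $Q_s/Q_{s-1}$.

Now subtract the two identities in weight $s+2$, and use the first one to eliminate $A_{s+1}$. We obtain
$$\kappa f_{ijl}\,\theta^i(-1)\theta^p(-1)T_s^{lp}+\theta^i(-2)T_s^{ij}\in Q_{s-1}.\tag{3.3}$$
Regard the left side as a vector in the induced module. Its component in $\Delta_4$ is obtained by replacing $T$ with its symmetric traceless part. The leading Poincaré–Birkhoff–Witt term of this component is a nonzero multiple of the $j$th coordinate of the cross product $x\times Tx$. This does not vanish identically for $x\in\mathbb C^3$ and symmetric traceless $T$.

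Hence the kernel of $\Delta_0\oplus\Delta_4\to Q_s/Q_{s-1}$ projects nontrivially to $\Delta_4$. By (3.1), the kernel accounts for the only composition factor $\Lambda_2$. So every composition factor of $Q(a,b)$ is $\Lambda_0$ or $\Lambda_4$.

It remains to split each generalized eigenspace $N\subset Q(a,b)$ of $\mathrm{wt}-L_0^{\mathfrak g}$. If the eigenvalue is $w$, the factors $\Lambda_4$ of $N$ have tops in weight $w-3$, and the factors $\Lambda_0$ have tops in weight $w$. In particular, $N$ has finite length.

The weight $w-3$ subspace generates a submodule $N'$ which is a sum of quotients of $\Delta_4$. Since $\Lambda_2$ does not occur, $N'$ is a sum of copies of $\Lambda_4$. The quotient $N/N'$ has only factors $\Lambda_0$. It is therefore generated by its weight $w$ subspace, which is killed by $\mathfrak g[t]$, so it is a sum of copies of $\Lambda_0$. The same argument for the contragredient of $N$ gives a submodule $N''\subset N$ with only factors $\Lambda_0$, such that $N/N''$ has only factors $\Lambda_4$. Then $N=N'\oplus N''$. $\square$

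For a $\hat{\mathfrak g}$-module $N$ of level $-4$, let $N^{ss}$ be the sum of its submodules isomorphic to $\Lambda_0$ or $\Lambda_4$. Then $N^{ss}=(N^{ss})^{\mathfrak g[t]}\oplus\mathfrak g[t^{-1}]N^{ss}$. The resulting projection
$$\Pi:N^{ss}\to N^{\mathfrak g[t]}\tag{3.4}$$
commutes with all homomorphisms of $\hat{\mathfrak g}$-modules. By Proposition 3.2 it is defined on every $Q(a,b)$, where it preserves weights.

## 4. The Wakimoto realization and the Virasoro algebra with $c=-2$

Let $\mathcal V=V^{-2}(\mathfrak{sl}_2)\otimes V^{-2}(\mathfrak{sl}_2)$. Denote the currents of the two factors by $X^\xi$ and $Y^\xi$. Then $\theta^\xi=X^\xi+Y^\xi$ has level $-4$, and $\mathcal C=\mathcal V^{\mathfrak g[t]}$.

Give $\mathcal S(\mathbb C^2)$ the grading with $\mathrm{wt}\,\beta_i=1$ and $\mathrm{wt}\,\gamma_i=0$. Let $\mathcal M$ be its localization at $r=\gamma_1-\gamma_2$, as in [18]. Let $\mathcal P=\mathbb C[u,\partial u,\dots]$ be the commutative vertex algebra on a field $u$ of weight one, and let $\mathcal P_+$ be its augmentation ideal. Wakimoto's formulas [22], [6] define a homomorphism $\omega:\mathcal V\to\mathcal M\otimes\mathcal P$:
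$$X^e\mapsto\beta_1,\qquad X^h\mapsto-2:\beta_1\gamma_1:+\,u,\qquad X^f\mapsto-:\beta_1\gamma_1^2:-\,2\partial\gamma_1+u\gamma_1,$$
$$Y^e\mapsto\beta_2,\qquad Y^h\mapsto-2:\beta_2\gamma_2:,\qquad Y^f\mapsto-:\beta_2\gamma_2^2:-\,2\partial\gamma_2 .$$
The central element $\phi=\ :X^iX^i:-:Y^iY^i:$ has image
$$\omega(\phi)=\tfrac12u^2-\partial u.\tag{4.1}$$
Setting $u=0$ gives $\omega_0:\mathcal V\to\mathcal M$, which makes $\mathcal M$ a $\mathfrak g$-algebra of level $-4$.

*4.1. The commutant in $\mathcal M$*

**Lemma 4.1.** *$\mathcal M^{\mathfrak g[t]}$ is strongly generated by a Virasoro element $L$ of central charge $-2$, and is simple. On $\mathcal M$ we have $L_{-1}=\nabla$ and $L_0=\mathrm{wt}-L_0^{\mathfrak g}$.*

Proof: Define
$$L^{\mathcal M}=\ :\beta_1\partial\gamma_1:+:\beta_2\partial\gamma_2:+\ \partial(r^{-1}\partial r).$$
The field $r^{-1}\partial r$ commutes with itself and is primary of weight one for the sum of the first two terms. So $L^{\mathcal M}$ is a conformal vector of central charge $4$.

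For a vector field $v=v_1\partial_{\gamma_1}+v_2\partial_{\gamma_2}$, we have
$$L_1^{\mathcal M}(:\beta_1v_1:+:\beta_2v_2:)=\mathrm{div}(v)-2v(r)/r .$$
This vanishes for $v=\gamma_1^j\partial_{\gamma_1}+\gamma_2^j\partial_{\gamma_2}$ with $j=0,1,2$. Also $L_1^{\mathcal M}\partial\gamma_i=0$. Hence the currents are primary of weight one. Since $L^{\mathfrak g}$ has central charge $6$, the vector $L=L^{\mathcal M}-L^{\mathfrak g}$ lies in $\mathcal M^{\mathfrak g[t]}$ and is a Virasoro element of central charge $-2$. Its modes $L_{-1},L_0$ are as stated.

Filter $\mathcal M$ by degree in the $\beta_i$ and their derivatives. The associated graded ring is the ring of functions on the arc space of $T^*U$, where $U=\{r\ne0\}\subset\mathbb C^2$, with its natural action of $\mathfrak g[t]$. The symbol of $L$ is a nonzero multiple of $y=\beta_1\beta_2r^2$.

Consider the line $Z=\{\gamma_1=1,\ \gamma_2=0,\ \beta_1=1\}$ in $T^*U$, on which $y$ is a coordinate. Along $Z$, the vector fields of $e,h,f$ have $(\gamma_1,\gamma_2,\beta_1)$-components
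$$(1,1,0),\qquad(-2,0,2),\qquad(-1,0,2).$$
They therefore span the normal space of $Z$. It follows that $\mathfrak g[t]$ spans the normal space of the jet scheme $Z_m$ in $(T^*U)_m$, for every $m$. So an invariant function which vanishes on $Z_m$ vanishes on an analytic open set, and is zero.

Every function on $Z_m$ is a polynomial in $y,\partial y,\dots,\partial^my$. Hence every invariant symbol is a differential polynomial in $y$. By induction on degree, $L$ strongly generates $\mathcal M^{\mathfrak g[t]}$.

Finally, the universal Virasoro vertex algebra is simple unless $c=1-6(p-q)^2/(pq)$ for coprime integers $p,q\ge2$ [8]. The value $-2$ is not of this form. $\square$

**Corollary 4.2.** *Every homogeneous element of $\mathcal C$ of positive weight is killed by $\omega_0$.*

Proof: Let $c$ be such an element. By Lemma 2.1, $z=1\otimes\mathrm{pr}(c)$ commutes with all the $Y^\xi$. Its image $\omega_0(z)$ is a differential polynomial in $\beta_2,\gamma_2$. It commutes with $\beta_2$, so it involves neither $\gamma_2$ nor its derivatives. It also has charge zero and positive weight, so it vanishes.

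Thus $\omega_0(c)=\omega_0(c-z)$ lies in $\mathcal M^{\mathfrak g[t]}\cap\hat{\mathfrak g}_-\mathcal M$. This intersection is an ideal of $\mathcal M^{\mathfrak g[t]}$, because the modes of $L$ commute with $\hat{\mathfrak g}$. It has no component of weight zero, so it vanishes by Lemma 4.1. $\square$

*4.2. A family of null triples*

The fields $\psi^\xi=X^\xi-Y^\xi$ form a primary triple in $\mathcal V$, and $\theta^i(-1)\psi^i=\phi$. Put $\psi_j=\nabla^j\psi$ and $\phi_j=\partial^j\phi$. Since $\nabla$ commutes with $\hat{\mathfrak g}$ and agrees with $\partial$ on invariants, each $\psi_j$ is a primary triple, and
$$\theta^i(-1)\psi_j^i=\phi_j.\tag{4.2}$$

In $\mathcal M$ there is also a primary triple of weight zero,
$$\sigma^e=\frac1r,\qquad\sigma^h=-\frac{\gamma_1+\gamma_2}{r},\qquad\sigma^f=-\frac{\gamma_1\gamma_2}{r}.$$
It satisfies $\sigma^i\sigma^i=2\sigma^e\sigma^f+\frac12(\sigma^h)^2=\frac12$. We compute
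$$L_{-1}^{\mathfrak g}\sigma^e=\tfrac12\big(\theta^e(-1)\sigma^h-\theta^h(-1)\sigma^e\big)=\tfrac12(\beta_1-\beta_2)+\partial\sigma^e .$$
By $\mathfrak g$-equivariance, $\omega_0(\psi)=-2\nabla\sigma$, and therefore
$$\omega_0(\psi_j)=-2\nabla^{j+1}\sigma.\tag{4.3}$$
By (4.1)–(4.3), the triple $\nabla^j\sigma$ is null for every $j\ge1$.

**Lemma 4.3.** *For $j\ge1$, the element $W_j=\Pi\big(\nabla^j\sigma^i\circ_{-3}\nabla^j\sigma^i\big)$ of $\mathcal M^{\mathfrak g[t]}$ has weight $2j+2$, and $\partial^sW_j\ne0$ for all $s\ge0$.*

Proof: For $N,j,l\ge0$, put
$$v_N(j,l)=\nabla^j\sigma^i\circ_{j+l-N-1}\nabla^l\sigma^i,\qquad B_N(j,l)=L_Nv_N(j,l).$$
The vector $v_N(j,l)$ is $\mathfrak g$-invariant of weight $N$. The $\mathfrak g$-invariant functions on $U$ are constant, so $v_0(j,l)$ and $B_N(j,l)$ are scalars.

We have $L_0\sigma=\sigma$ and $L_m\sigma=0$ for $m>0$. The commutator formulas for $L_0$ and $L_{-1}$ give
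$$L_0v_N(j,l)=v_N(j+1,l)+(j+l+2)v_N(j,l),\tag{4.4}$$
$$L_{-1}v_{N-1}(j,l)=v_N(j+1,l)+v_N(j,l+1).\tag{4.5}$$
Since $v_0(0,0)=\frac12$, equation (4.4) gives $v_0(1,0)=-1$. For $N\ge1$, commuting $L_N$ past $\sigma^i(-N-1)$ yields
$$B_N(0,0)=v_0(1,0)+(N+1)v_0(0,0)=\tfrac12(N-1).$$
Applying $L_N$ to (4.4) and (4.5), we find
$$B_N(j+1,l)=(N-j-l-2)B_N(j,l),$$
$$(N+1)B_{N-1}(j,l)=B_N(j+1,l)+B_N(j,l+1).$$

Let $b(j,l)=B_{j+l+2}(j,l)$. The first relation gives $b(j,0)=\frac12(j+1)!$. The second gives $b(j,l+1)=(j+l+4)b(j,l)-b(j+1,l)$. By induction on $l$,
$$b(j,l)=\tfrac12(j+1)!\,(l+1)!.$$
The operator $L_{2j+2}$ is a $\hat{\mathfrak g}$-module endomorphism of $\mathcal M$, so it commutes with $\Pi$. Hence $L_{2j+2}W_j=b(j,j)\ne0$.

Finally, an element of $\mathcal M^{\mathfrak g[t]}$ killed by $\partial$ is central. It is then killed by $L_0$, so it has weight zero. Thus no derivative of $W_j$ vanishes. $\square$

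## 5. The commutant algebra for $G=SL_2\times SL_2\times SL_2$

*5.1. The diagonal coset*

Let $\bar{\mathcal C}$ be the image of $\mathcal C$ in $\mathcal M\otimes(\mathcal P/\mathcal P_+^3)$. Let $\delta(N)$ be the dimension of its subspace of weight at most $N$.

**Proposition 5.1.** *For every $R\ge1$, we have $\delta(5R+5)\ge R^3/2$.*

Proof: Write $u_j=\partial^ju$. Let $\mathcal P_R$ be the quotient of $\mathcal P/\mathcal P_+^3$ by the differential ideal $(u_j\mid j>R)$, and let $\omega_R:\mathcal V\to\mathcal M\otimes\mathcal P_R$ be the induced homomorphism. Grade the target by degree in the $u_j$.

For $0\le p<R$, define a primary triple of weight $p+R+3$ in $\mathcal V$ by
$$\eta_p=\ :\phi_p\psi_R:-:\phi_R\psi_p:.$$
It is null by (4.2), since the $\phi_j$ are central. By Proposition 3.2 we may therefore define
$$c_{pq}=\Pi\big(\eta_p^i\circ_{-3}\eta_q^i\big)\in\mathcal C,\qquad0\le p\le q<R.$$
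This element has weight $p+q+2R+8$.

Put $a=\nabla^{R+1}\sigma$. By (4.1), modulo terms of degree two we have $\omega_R(\phi_p)\equiv-u_{p+1}$ and $\omega_R(\phi_R)\equiv0$. So (4.3) gives $\omega_R(\eta_p)\equiv2a\otimes u_{p+1}$.

It follows that $\omega_R$ maps $Q(\eta_p,\eta_q)$ into the part of degree two. Since terms of degree three vanish, $\hat{\mathfrak g}$ acts on this part through its action on $\mathcal M$. Using the fact that $\Pi$ commutes with module homomorphisms, we obtain
$$\omega_R(c_{pq})=4\sum_{m\ge0}\frac1{m!}\,\Pi(a^i\circ_{m-3}a^i)\otimes u_{p+1+m}\,u_{q+1}.$$
Consequently, for $s\ge0$,
$$\omega_R(\partial^sc_{pq})=4\,\partial^sW_{R+1}\otimes u_{p+1}u_{q+1}+\cdots,$$
where the omitted terms have smaller weight in the factor $\mathcal M$.

By Lemma 4.3, these leading terms are linearly independent for $0\le p\le q<R$ and $0\le s<R$. Hence so are the images of the $\partial^sc_{pq}$ in $\bar{\mathcal C}$. There are at least $R^3/2$ of them, and each has weight at most $5R+5$. $\square$

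Proof of Theorem 1.4: Let $\mathcal I$ be the part of $\bar{\mathcal C}$ of positive weight, so that $\bar{\mathcal C}=\mathbb C1\oplus\mathcal I$. By Corollary 4.2,
$$\mathcal I=\bar{\mathcal C}\cap\big(\mathcal M\otimes\mathcal P_+/\mathcal P_+^3\big).$$
Thus $\mathcal I$ is an ideal, and every iterated circle product of three of its elements vanishes.

Suppose that $\mathcal I$ is generated as an ideal by finitely many elements $c_1,\dots,c_m$, which we may take to be homogeneous. Let $D$ be the span of the $c_i$ and their derivatives. Writing $\circ$ for the span of all circle products, we have $\mathcal I=D+\mathcal I\circ\mathcal I$. Since triple products vanish, this gives $\mathcal I=D+D\circ D$.

Now $\partial$ is a derivation of each circle product, and $(\partial a)\circ_nb=-n\,a\circ_{n-1}b$. So $\mathcal I$ is spanned by the elements
$$\partial^sc_i,\qquad\partial^s(c_i\circ_nc_j),\qquad s\ge0,\ n\in\mathbb Z.$$
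Only $O(N^2)$ of these are nonzero and of weight at most $N$. This contradicts Proposition 5.1.

Hence $\mathcal I$ is not a finitely generated ideal, and the ascending chain condition fails in $\bar{\mathcal C}$ and in $\mathcal C$. If $\mathcal C$ were finitely generated, we could choose its generators homogeneous of positive weight, and their images would generate $\mathcal I$ as an ideal. So $\mathcal C$ is not finitely generated. $\square$

*5.2. Invariant chiral differential operators on pairs of matrices*

Proof of Theorem 1.3: We have $\mathcal S(V)=\mathcal S(\mathrm{Mat}_{2\times2})^{\otimes2}$. By Lemma 2.3, the commutant of the currents of the last two factors of $G$ is
$$\mathcal V\otimes_{\mathcal Z}\mathcal V',\qquad\mathcal Z=\mathcal Z_1\otimes\mathcal Z_1,$$
where $\mathcal V'$ is a second copy of $\mathcal V$. The currents of the first factor of $G$ are the $\theta^\xi\in\mathcal V$. Since $\mathcal V'$ is free over $\mathcal Z$, we may write $\mathcal V'=\mathcal Z\otimes K$ for a nonzero vector space $K$. The commutant of all the currents of $G$ is then
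$$\mathcal C\otimes_{\mathcal Z}\mathcal V'=\mathcal C\otimes K.$$

Any finite subset of this algebra lies in $\mathcal C_0\otimes K$, for some finitely generated subalgebra $\mathcal C_0\subset\mathcal C$ containing $\mathcal Z$. The space $\mathcal C_0\otimes K$ is a vertex subalgebra, being the image of $\mathcal C_0\otimes\mathcal V'$. It is proper by Theorem 1.4.

Similarly, a strictly ascending chain of ideals $\mathcal I_n\subset\mathcal C$ gives the strictly ascending chain of ideals $\mathcal I_n\otimes K$. $\square$

## 6. Commutants at noncritical levels

In this section $\mathfrak g$ is any simple Lie algebra. We need one consequence of Kazhdan–Lusztig theory.

**Lemma 6.1.** *At level $-2h^\vee$, the vacuum module $\Lambda_0$ is a composition factor of only finitely many Weyl modules $\Delta_\nu$.*

Proof: Let $m\ge h^\vee$ be an integer. The highest weight of the vacuum module of level $-m-h^\vee$ is integral and regular. Under the shifted action, the longest element of the finite Weyl group takes it to an antidominant weight. The character formula of [9] therefore expresses the multiplicities $[\Delta_\nu:\Lambda_0]$ in terms of the affine Weyl group alone. In particular, the number of nonzero multiplicities is independent of $m$.

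For large $m$, the equivalence of [10], [17] identifies these with the multiplicities of the trivial module in the Weyl modules of Lusztig's quantum group at a root of unity. There the trivial module has a finite-dimensional projective cover [2], [1]. If the multiplicity for $\nu$ is nonzero, this cover maps nontrivially to the dual Weyl module of highest weight $\nu$. So $\nu$ is one of its finitely many weights. $\square$

*6.1. Deformation of the level*

Let $\mathcal B$ be a $\mathfrak g$-algebra of finite type and level $l$, where $l+h^\vee\notin\mathbb Q_{\le0}$. Put $k=-2h^\vee-l$ and $O=\mathbb C[[\epsilon]]$. We now write
$$\mathcal V=V^k(\mathfrak g)\otimes\mathcal B,\qquad\mathcal V_O=V_O^{k+\epsilon}(\mathfrak g)\otimes\mathcal B,$$
where $V_O^{k+\epsilon}(\mathfrak g)$ is the affine vertex algebra over $O$. Let $\mathcal C$ and $\mathcal C_O$ be their $\mathfrak g[t]$-invariants.

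**Lemma 6.2.** *The weight spaces of $\mathcal C_O$ are free of finite rank, and reduction modulo $\epsilon$ identifies $\mathcal C_O/\epsilon\mathcal C_O$ with $\mathcal C$.*

Proof: Let $\lambda$ be the projection of $V_O^{k+\epsilon}(\mathfrak g)$ onto weight zero. Since $k+h^\vee\notin\mathbb Q_{\ge0}$, the module $V^k(\mathfrak g)$ is irreducible. Hence the pairing $(x,v)\mapsto\lambda(xv)$ between $U(\hat{\mathfrak g}_+)\otimes O$ and $V_O^{k+\epsilon}(\mathfrak g)$ is perfect in each weight modulo $\epsilon$. It is therefore perfect over $O$.

Thus $V_O^{k+\epsilon}(\mathfrak g)$ is the graded $\hat{\mathfrak g}_+$-module coinduced from $O$. It follows that $\lambda\otimes1$ is a $\mathfrak g$-equivariant isomorphism $\mathcal V_O^{\hat{\mathfrak g}_+}\to O\otimes\mathcal B$. So $\mathcal C_O\cong O\otimes\mathcal B^{\mathfrak g}$, compatibly with the corresponding isomorphism $\mathcal C\cong\mathcal B^{\mathfrak g}$. $\square$

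**Lemma 6.3.** *There is an integer $d$, depending only on $\mathfrak g$, with the following property. Let $f:\mathcal V_O\to O$ be a surjective $O$-linear map which vanishes on $\mathfrak g[t^{-1}]\mathcal V_O$ and in all weights other than $N$. Then $f(c)=\epsilon^d$ for some $c\in\mathcal C_O$ of weight $N$.*

Proof: Let $\Sigma$ be the set of positive integers $n$ such that, at level $-2h^\vee$, some $\Delta_\nu$ has a composition factor $\Lambda_0$ with top at depth $n$. In that situation (2.1) gives $c_\nu=nh^\vee$. By Lemma 6.1, $\Sigma$ is finite. We take $d=|\Sigma|$.

Let $U_0$ be the weight-preserving part of the enveloping algebra of $\hat{\mathfrak g}$ over $O$, at level $\epsilon-2h^\vee$. It acts on the vacuum vector by a character $\alpha$. By the Poincaré–Birkhoff–Witt theorem, $f(xv)=\alpha(x)f(v)$ for $x\in U_0$. So $\alpha$ factors through the image $A$ of $U_0$ in the endomorphisms of the weight $N$ space of $\mathcal V_O$.

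Let $\mathbb C_\alpha$ be the corresponding one-dimensional $A/\epsilon A$-module. Since $A$ is finite over the complete ring $O$, there is an idempotent $e\in A$ which acts by $1$ on $\mathbb C_\alpha$ and by $0$ on every other simple $A$-module. Then $\alpha(e)=1$.

Over $\mathbb C((\epsilon))$, the eigenvalues (2.1) on the tops of two Weyl modules never differ by a nonzero integer. So $\mathcal V_O[\epsilon^{-1}]$ is a direct sum of irreducible Weyl modules. Consider a summand of highest weight $\nu$, with top in weight $N-n$, such that $e$ is nonzero on its weight $N$ space.

The depth $n$ part of the Weyl module over $O$ is an $A$-stable lattice in this space. Since $e$ is idempotent, it remains nonzero on the reduction $\Delta_\nu[n]$. Hence $\mathbb C_\alpha$ is a composition factor of the $U_0$-module $\Delta_\nu[n]$. A nonzero graded piece of an irreducible $\hat{\mathfrak g}$-module is irreducible over $U_0$. So some irreducible subquotient of $\Delta_\nu$ has depth $n$ part $\mathbb Cv_0\cong\mathbb C_\alpha$.

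If $\theta^\xi(m)v_0\ne0$ for some $m\ge0$, irreducibility gives $v_0=x\,\theta^\xi(m)v_0$ with $x\,\theta^\xi(m)\in U_0$. This is impossible, since $\alpha(x\,\theta^\xi(m))=0$. Thus the subquotient is $\Lambda_0$, with top at depth $n$. We conclude that either $n=0$ and $\nu=0$, or $n\in\Sigma$ and $c_\nu=nh^\vee$.

In both cases the operator
$$\Omega=\tfrac12\theta^i(0)\theta^i(0)+\sum_{m\ge1}\theta^i(-m)\theta^i(m)=(\epsilon-h^\vee)L_0^{\mathfrak g}$$
acts on the weight $N$ space of our summand by $c_\nu+n(\epsilon-h^\vee)=n\epsilon$. Choose $v\in\mathcal V_O$ of weight $N$ with $f(v)=1$, and put
$$c=\prod_{n\in\Sigma}(\Omega-n\epsilon)\,ev\in\mathcal V_O.$$
This vector lies in the sum of the tops of the summands with $\nu=0$, so $c\in\mathcal C_O$. Since $f\circ\Omega=0$, we have $f(c)=\prod_{n\in\Sigma}(-n\epsilon)$. Rescaling $c$ finishes the proof. $\square$

*6.2. An obstruction to strong finite generation*

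A *point* of $\mathcal B$ is a linear functional $\chi$ satisfying
$$\chi(1)=1,\qquad\chi(:ab:)=\chi(a)\chi(b),\qquad\chi(\partial a)=0.$$
These are the points of its associated variety.

**Theorem 6.4.** *Let $\mathcal B$ and $k$ be as in Section 6.1. Suppose that a point $\chi$ of $\mathcal B$ vanishes on $\mathcal B^{\mathfrak g[t]}$ in all positive weights, and that $\chi(a)\ne0$ for some homogeneous $a\in\mathcal B^{\mathfrak g}$ of positive weight. Then $\big(V^k(\mathfrak g)\otimes\mathcal B\big)^{\mathfrak g[t]}$ is not strongly finitely generated.*

Proof: The values of a point on the currents of $V_O^{k+\epsilon}(\mathfrak g)$ may be prescribed freely. So $\chi$ extends to an $O$-valued point of $\mathcal V_O$ which vanishes on the diagonal currents. This extension kills $\hat{\mathfrak g}_-\mathcal V_O$. By Lemma 2.1 and the hypothesis, $\chi(c)\in\epsilon O$ for every $c\in\mathcal C_O$ of positive weight.

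Suppose that $\mathcal C$ is strongly generated by finitely many homogeneous elements, of positive weights at most $M$. Lift them to $\mathcal C_O$ by Lemma 6.2. By Nakayama's lemma, applied in each weight, the lifts strongly generate $\mathcal C_O$. A Wick monomial of weight $N$ in the lifts either contains a derivative or has at least $N/M$ factors. Therefore
$$\chi(c)\in\epsilon^{\lceil N/M\rceil}O\qquad\text{for all }c\in\mathcal C_O\text{ of weight }N.\tag{6.1}$$

Now let $N$ be a positive multiple of the weight of $a$. Let $f$ be the projection of $\mathcal V_O$ onto its $\mathfrak g$-invariants of weight $N$, followed by $\chi$. Since $\hat{\mathfrak g}_-\mathcal V_O$ is graded and $\mathfrak g$-stable, $f$ kills $\mathfrak g[t^{-1}]\mathcal V_O$. It is surjective, because its value on a Wick power of $a$ is a power of $\chi(a)$.

By Lemma 6.3, there is $c\in\mathcal C_O$ of weight $N$ with $\chi(c)=f(c)=\epsilon^d$. For $N>Md$ this contradicts (6.1). $\square$

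Proof of Theorem 1.5: In each case we apply Theorem 6.4 with $a=\ :\theta^i\theta^i:\ \in\mathcal B^{\mathfrak g}$.

(a) The two shifted levels $\pm(k+h^\vee)$ are nonzero, so one of them is not in $\mathbb Q_{\le0}$. Let $\mathcal B$ be the corresponding tensor factor. Then $\mathcal B^{\mathfrak g[t]}=\mathbb C$, and we choose any point with $\chi(a)\ne0$.

(b) By Lemma 2.2, the commutant is
$$\big(V^{p-2n}(\mathfrak{sl}_n)\otimes\mathcal B\big)^{\mathfrak{sl}_n[t]},\qquad\mathcal B=\mathcal S(\mathrm{Mat}_{n\times p})^{\mathfrak{gl}_p[t]},$$
and $\mathcal B^{\mathfrak{sl}_n[t]}=\mathbb C$. Here $l=-p$, so $l+h^\vee=n-p>0$. Assigning numerical values to the $\beta_{ia},\gamma_{ia}$ gives a point of $\mathcal B$, and the matrix $E=(E_{ij})$ can take any value of rank at most $p$. We have $\chi(a)=\mathrm{tr}E^2-\frac1n(\mathrm{tr}E)^2$, which is nonzero for $E=\mathrm{diag}(1,0,\dots,0)$.

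(c) The same description holds with $\mathcal B=\mathcal H'\otimes\mathcal S(\mathrm{Mat}_{n\times p})^{\mathfrak{sl}_p[t]}$, where $\mathcal H'$ is the Heisenberg algebra of the second block. By Lemma 2.2, $\mathcal B^{\mathfrak{sl}_n[t]}=\mathcal H'\otimes\mathcal H$. Choose the point which kills the generator of $\mathcal H'$ and has $E=\mathrm{diag}(1,-1,0,\dots,0)$. It also kills $J=\mathrm{tr}E$, and $\chi(a)=2$. $\square$

We do not know whether the algebras of Theorem 1.5 are finitely generated when all circle products are allowed.
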